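\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\la}{\langle}
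\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Regularity and Absence of Excited Bound States\\ in the Massless Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider confined particles coupled with arbitrary strength to a massless scalar field. If the coupling function has $\ell+1$ square integrable derivatives, all bound states lie in the domain of $N^nA^\ell$ for every $n$, where $N$ is the number operator and $A$ generates radial translations. Faupin, M{\o}ller and Skibsted obtained $N$ and $N^{1/2}A$ from two derivatives. We then prove that the Nelson Hamiltonian has no excited bound states, other than the lowest states of the permutation symmetry sectors, if the coupling function is continuous away from zero momentum and does not vanish identically near it. No Fermi golden rule is assumed. As a consequence, for every coupling function continuous away from zero, all bound states lie in the domain of $\e^{\beta N}$ for every $\beta$.
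\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the bound states of a confined quantum system coupled, with arbitrary strength, to a massless boson field. All eigenvalues of such a system are embedded in the continuous spectrum. One would like to know how regular the bound states are, and whether excited ones exist at all. Both questions are on the list in \cite[Subsection~1.5]{Mo}.

The strongest answer to the first question that we know of is the main theorem of Faupin, M{\o}ller and Skibsted \cite{FMS1}. For coupling functions with two derivatives, it places all bound states in the domains of $N$ and $N^{1/2}A$, where $N$ is the number operator and $A$ is the conjugate operator of \cite{GGM}. We obtain all powers of $N$ from one derivative, and $N^nA^\ell$ from $\ell+1$ derivatives.

The second question has, to our knowledge, been answered only perturbatively. We show that the Nelson model has no excited states at any coupling, provided the soft bosons are coupled to the particles. This gives exponential number bounds with no differentiability assumption.

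The results for the Nelson model are stated in Subsection~\ref{sub-Nelson}. Section~\ref{sec-general} contains a regularity theorem for a larger class of Pauli-Fierz Hamiltonians, which is proved in Sections~\ref{sec-prelim} and~\ref{sec-reg}. Excited states are excluded in Section~\ref{sec-abs}.

\subsection{The Nelson Model}\label{sub-Nelson}

We consider $P$ particles with masses $m_j>0$ and positions $x=(x_1,\dots,x_P)\in\R^{3P}$. Their Hamiltonian on $\cK=L^2(\R^{3P})$ is the form sum
\begin{equation}\label{K}
K=T+\sV,\qquad T=-\sum_{j=1}^P\frac{\Delta_j}{2m_j},\qquad \sV(x)=\sum_{i<j}V_{ij}(x_i-x_j)+W(x),
\end{equation}
with real potentials subject to
\begin{itemize}
\item[{\bf(W0)}] $W\in L^2_{\rm loc}$ is bounded below, and $W(x)\to\infty$ as $|x|\to\infty$.
\item[{\bf(V0)}] Each $V_{ij}$ is infinitesimally bounded relative to the Laplacian.
\end{itemize}
Let $\cF$ be the symmetric Fock space over $L^2(\R^3)$, and put $\Hf=\d\Gamma(|k|)$ and $N=\d\Gamma(1)$. On $\cH=\cK\otimes\cF$ we study
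\[
H_\rho=K+\Hf+\sum_{j=1}^P\phi(\rho\,\e^{-\i k\cdot x_j}),\qquad \phi(f)=2^{-\frac12}\big(a^*(f)+a(f)\big).
\]
This operator is self-adjoint on $\cD(K)\cap\cD(\Hf)$ if
\begin{itemize}
\item[{\bf($\rho$0)}] $\rho$ is radial and $(1+|k|^{-1/2})\rho\in L^2(\R^3)$.
\end{itemize}
A typical coupling function is
\begin{equation}\label{typical}
\rho(k)=g\,\e^{-k^2/2\Lambda^2}|k|^{-\frac12+\epsilon},\qquad g\neq0 .
\end{equation}

In polar coordinates $k=\omega\theta$, the map $f\mapsto\omega f(\omega\theta)$ identifies $L^2(\R^3)$ with $L^2(\R_+;L^2(S^2))$. We write $\tilde\rho(\omega)=\omega\rho(\omega\theta)$. The Sobolev space $H_0^j$ on $\R_+$ consists of the functions whose extension by zero is in $H^j(\R)$. Fix a smooth real function $\varkappa$ on $[0,\infty)$, bounded together with all its derivatives, and let
\begin{equation}\label{A}
A=\d\Gamma\big(\i\varkappa\,\partial_\omega+\tfrac{\i}{2}\varkappa'\big),
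\end{equation}
where the one-boson operator has domain $H^1_0$. The closed operator $A$ commutes with $N$. The choice $\varkappa=1$ gives radial translations, and each of the operators $A_\delta$ of \cite{GGM,FMS1} is of the form \eqref{A}.

\begin{thm}\label{thm-reg}
Suppose {\bf(W0)} and {\bf(V0)}. Let integers $\ell,n\ge0$ and numbers $E_0$ and $M$ be given. There is a constant $C$ with the following property. If $\tilde\rho\in H_0^{\ell+1}$ has norm at most $M$, and $H_\rho\psi=E\psi$ with $E\le E_0$, then $\psi\in\cD(N^nA^\ell)$ and
\[
\|(N+1)^nA^\ell\psi\|\le C\|\psi\|.
\]
\end{thm}

In \cite[Theorem~1.1]{FMS1} the vectors $N\psi$ and $N^{1/2}A_\delta\psi$ are bounded for $\rho$ in a small ball of a space that embeds continuously in $\{\tilde\rho\in H_0^2\}$, assuming that $W$ grows like $|x|^{2\alpha}$ with $\alpha>2$. That theorem is thus contained in the cases $\ell=0,1$ of Theorem~\ref{thm-reg}.

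For our second theorem we require that soft bosons interact with the particles:
\begin{itemize}
\item[{\bf($\rho$1)}] Every neighbourhood of $0$ contains an open shell $\{r_1<|k|<r_2\}$ on which $|\rho|$ is bounded below by a positive constant.
\end{itemize}
If $\rho$ is continuous in a punctured neighbourhood of $0$, this just says that $0\in\supp\rho$. It holds for \eqref{typical}, and also when the Gaussian is replaced by a sharp ultraviolet cutoff.

Let $\fS$ be the group of those permutations of the particles that preserve the masses and, almost everywhere, the potential $\sV$. It acts on $\cH$ by $(U_\pi u)(x)=u(\pi^{-1}x)$. The isotypic decomposition $\cH=\bigoplus_\chi\cH_\chi$ reduces $H_\rho$ and $N$. Let $E_\chi$ be the bottom of the spectrum of $H_\rho$ on $\cH_\chi$.

\begin{thm}\label{thm-abs}
Suppose {\bf(W0)}, {\bf(V0)}, {\bf($\rho$0)} and {\bf($\rho$1)}. Then the restriction of $H_\rho$ to $\cH_\chi$ has no eigenvalue different from $E_\chi$. In particular, if $P=1$ or the masses are distinct, every bound state of $H_\rho$ is a ground state.
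\end{thm}

\begin{cor}\label{cor-exp}
Suppose {\bf(W0)}, {\bf(V0)} and {\bf($\rho$0)}, and let $\rho$ be continuous in a punctured neighbourhood of $0$. Then every bound state $\psi$ of $H_\rho$ lies in $\cD(\e^{\beta N})$ for all $\beta>0$. Moreover:
\begin{enumerate}[1)]
\item If $\rho/|k|\notin L^2$, there are no bound states.
\item If $\rho/|k|\in L^2$ and $0\in\supp\rho$, then
\[
\la\psi,\e^{\beta N}\psi\ra\le\exp\Big(\tfrac12P^2(\e^\beta-1)\big\|\rho/|k|\big\|^2\Big)\|\psi\|^2 .
\]
\end{enumerate}
\end{cor}

Some comments on the scope of these results are in order.

For \eqref{typical}, the hypothesis of Theorem~\ref{thm-reg} reads $\epsilon>\ell$. This is optimal for every $\ell$; see Remark~\ref{rem-sharp}.

Condition {\bf($\rho$1)} cannot be omitted from Theorem~\ref{thm-abs}. Let $P=1$, let $\rho$ vanish for $|k|<\delta$, and let the two lowest eigenvalues of $K$ differ by less than $\delta$. On the Fock space over $\{|k|>\delta\}$ both are isolated eigenvalues of $K+\Hf$, so both survive a weak coupling. The symmetry sectors are needed too, since every $E_\chi$ is an eigenvalue when $\rho/|k|\in L^2$, by \cite{Ge} applied in $\cH_\chi$. In that case Theorem~\ref{thm-abs} determines the point spectrum exactly. Under the smoothness assumptions of \cite{GGM}, the remaining spectrum is absolutely continuous.

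We do not know whether Corollary~\ref{cor-exp} holds for merely measurable $\rho$.

\subsection{Commutators and the Pull-Through Formula}

Previous work on excited states at arbitrary coupling rests on positive commutators. Georgescu, G\'erard and M{\o}ller \cite{GGM} proved a Mourre estimate and deduced that the point spectrum is locally finite and that bound states lie in $\cD(N^{1/2})$. The results of \cite{FMS1} are built on that estimate. Excited states have been excluded at weak coupling under a Fermi golden rule condition \cite{HS,BFS,BFSS,Sk,DJ,Go}, and under a similar condition for small perturbations of a given coupled Hamiltonian \cite{FMS2}. Higher number bounds are known for ground states \cite{BHLMS,Hi}, and for the dynamics of weakly coupled finite systems \cite{DK}.

We use no Mourre estimate. Our tool is the pull-through formula
\begin{equation}\label{pull1}
(H_\rho-E+|k|)\,a(k)\psi=-2^{-\frac12}\rho(k)G(k)\psi,\qquad G(k)=\sum_{j=1}^P\e^{-\i k\cdot x_j},
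\end{equation}
cf. \cite{Fr}. For a ground state the operator on the left can be inverted. For an excited state it cannot, and we exploit the formula in two other ways.

First we extend it to negative $\omega$, as is done with the Hamiltonian in \cite{JP,DJ,FMS1}. After a Fourier transformation it becomes a transport equation that can be integrated from either end of the line. This reflects the fact that both asymptotic annihilation operators kill bound states \cite{DG1}. Hardy's inequality then controls the outgoing bosons from one end and the incoming bosons from the other, which leads to Theorem~\ref{thm-reg}.

Secondly, since $a(k)\psi$ is square integrable across the resonant values of $|k|$, the amplitude for $\psi$ to decay by emitting one boson must vanish. The same is true for two bosons. The two-boson amplitude is analytic, so it stays zero when the frequencies are sent to $+\infty$ and $-\infty$ with fixed sum. In this limit it reduces to a matrix element of the mass density of the particles, and the momentum transfer is no longer tied to the energy transfer. By iteration, no product of densities can lower the energy of $\psi$. This forces $\psi$ to be a ground state.

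The continuation in the frequencies is a form of crossing symmetry \cite{BEG}. The limit is modelled on the high energy limit in inverse scattering \cite{Fa}, and the iteration resembles the reconstruction of fields from retarded functions \cite{GLZ}. We borrow these ideas, but no theorems, from the papers mentioned.

\section{Assumptions and Statement of the Regularity Result}\label{sec-general}

Let $\cK$ and $\fg$ be separable Hilbert spaces, $\fh=L^2(\R_+;\fg)$ and $\cH=\cK\otimes\Gamma(\fh)$. For a semibounded operator $K$ on $\cK$ and a form factor $v$ from $\cK$ to $\fh\otimes\cK$ we put
\[
H=K+\Hf+a^*(v)+a(v),\qquad \Hf=\d\Gamma(\omega).
\]
We define $N$ and $A$ as before. Given an integer $\ell\ge0$ and $M>0$, we impose one of the following two conditions.

\begin{cond}\label{cond-PF}
$K\ge0$, and there is a $\gamma\in[0,\frac12)$ such that:
\begin{enumerate}[\quad(1)]
\item $\|w(K+1)^{-\gamma}\|+\|(K+1)^{-\gamma}w\|\le M$ for $w=v$ and for $w=\omega^{-1/2}v$.
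\item $v(K+1)^{-1/2}$ maps $\cK$ into $H_0^{\ell+1}(\R_+;\fg\otimes\cK)$ with norm at most $M$.
\end{enumerate}
\end{cond}

\begin{cond}\label{cond-N}
$K$ is the operator \eqref{K}, subject to {\bf(W0)} and {\bf(V0)}, plus a real potential bounded by $M$. The form factor is multiplication by a measurable function $x\mapsto v_x\in\fh$ such that:
\begin{enumerate}[\quad(1)]
\item $\|(1+\omega^{-1/2})v_x\|\le M$.
\item $v_x\in H_0^{\ell+1}(\R_+;\fg)$ with norm at most $M\e^{\la x\ra}$, where $\la x\ra=(1+|x|^2)^{1/2}$.
\end{enumerate}
\end{cond}

Part (1) of either condition implies that $H$ is self-adjoint on $\cD(K)\cap\cD(\Hf)$ \cite[Proposition~4.6]{GGM}.

\begin{thm}\label{thm-general}
Suppose Condition~\ref{cond-PF} or Condition~\ref{cond-N}, and let $H\psi=E\psi$ with $E\le E_0$. For every integer $n\ge0$ we have $\psi\in\cD(N^nA^\ell)$ and
\[
\|(N+1)^nA^\ell\psi\|\le C\|\psi\| .
\]
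The constant depends only on $n,\ell,M,E_0,\varkappa$, and on $\gamma$ or the operator \eqref{K}, respectively.
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item Theorem~\ref{thm-reg} is the case $v_x=2^{-1/2}\tilde\rho(\omega)G(\omega\theta)$. Indeed $\|v_x\|_{H^{\ell+1}}\le C\la x\ra^{\ell+1}\|\tilde\rho\|_{H^{\ell+1}}$, and part (1) of Condition~\ref{cond-N} follows from Hardy's inequality $\|\tilde\rho/\omega\|\le2\|\tilde\rho'\|$.
\item The Pauli-Fierz transformation used in \cite[Theorem~1.2]{FMS1} replaces $G$ by $G-P$ and adds a bounded potential to $K$. It is assumed there that $\tilde\rho\in H^1_0$ and $\omega\la\omega\ra^{-1}\tilde\rho''\in L^2$. Since $|G-P|\le C\omega\la\omega\ra^{-1}\la x\ra$, Condition~\ref{cond-N} holds with $\ell=1$. So Theorem~\ref{thm-general} also covers the transformed Hamiltonians.
\item The hypotheses (I1)--(I3) of \cite[Section~5]{FMS1} imply Condition~\ref{cond-PF} with $\ell=1$. We need neither the hypothesis (I4) made there nor compactness of the resolvent of $K$.
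\end{enumerate}
\end{remarks}

\section{Preliminaries}\label{sec-prelim}

The three lemmas of this section use only part (1) of the conditions. We write $L=H-E$ and assume, after adding a constant, that $K\ge0$. With $\gamma=0$ under Condition~\ref{cond-N}, the Cauchy-Schwarz inequality gives
\begin{equation}\label{formbound}
|\la u',a(v)u\ra|\le M\|(K+1)^\gamma u'\|\,\|\Hf^{1/2}u\|,\qquad\text{hence}\quad H\ge\tfrac12(K+\Hf)-C .
\end{equation}

\subsection{Weighted Estimates}

Under Condition~\ref{cond-N} we put $|u|_\tau=\|\e^{\tau\la x\ra}u\|$ for $\tau\ge0$. The following is Agmon's argument \cite{Ag}.

\begin{lemma}\label{lem-Agmon}
Suppose part {\rm(1)} of Condition~\ref{cond-N}, and let $B(x)$ be a bounded measurable $d\times d$ matrix function. If $u\in\cD(H)^d$ and $(H+B-z)u=f$, then
\[
|u|_\tau+|\nabla_xu|_\tau\le C(\|u\|+|f|_\tau).
\]
The dependence of $C$ on $B$ and $z$ is only through upper bounds for $\|B\|_\infty$ and $\Re z$.
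\end{lemma}

\begin{proof}
Let $g=\tau\min\{\la x\ra,R\}$ and $w=\e^gu$. Pair the equation with $\e^{2g}u$ and take real parts. Since $H\ge\frac12T+W-C$ and $|\nabla g|\le\tau$, we get
\[
\tfrac12\|T^{1/2}w\|^2+\la w,(W-C')w\ra\le\|w\|\,|f|_\tau .
\]
Outside some ball $W-C'\ge1$. Inside it $W$ is bounded below and $\e^g$ is bounded uniformly in $R$. Hence $\|w\|+\|\nabla w\|\le C(\|u\|+|f|_\tau)$. Let $R\to\infty$.
\end{proof}

To treat both conditions at once, we set $|u|'_\tau=|u|_\tau$ under Condition~\ref{cond-N}. Under Condition~\ref{cond-PF} we set $|u|_\tau=\|(K+1)^{1/2}u\|$ and $|u|_\tau'=\|u\|$ for all $\tau$. In both cases $\|u\|\le|u|'_\tau\le|u|_\tau$, and
\begin{gather}
|u|_\tau\le C\big(\|u\|+|(L+\Omega)u|_\tau'\big)\qquad\text{for }u\in\cD(H),\ \Omega\ge0,\label{P1}\\
\sum_{i=0}^{\ell+1}|\partial_\omega^i\,vu|'_\tau\le C|u|_{\tau+1}.\label{P2}
\end{gather}
Here \eqref{P1} follows from Lemma~\ref{lem-Agmon} or from \eqref{formbound}, and \eqref{P2} follows from part (2) of the conditions. We use the same norms and estimates after tensoring with an auxiliary Hilbert space.

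\subsection{Hard Bosons and the Pull-Through Formula}

Let $H\psi=E\psi$, and let $N^\delta$ be the number of bosons with $\omega>\delta$.

\begin{lemma}\label{lem-hard}
We have $\psi\in\cD(\e^{\beta N^\delta})$ for all $\beta,\delta>0$.
\end{lemma}

\begin{proof}
Put $\Theta(t)=\e^{\beta\min\{t,R\}}$ and $w=\Theta(N^\delta)\psi\in\cD(H)$. Conjugation by $\Theta(N^\delta)$ affects only the part $v^\delta=1_{\{\omega>\delta\}}v$ of the interaction. With $q=\Theta(N^\delta+1)/\Theta(N^\delta)$, which lies between $1$ and $\e^\beta$,
\[
0=\Re\la\Theta(N^\delta)^2\psi,L\psi\ra=\la w,Lw\ra+\Re\la(q+q^{-1}-2)w,a(v^\delta)w\ra .
\]
The estimate \eqref{formbound} holds for $v^\delta$ as well, and $\gamma<\frac12$. Therefore $\delta\la w,N^\delta w\ra\le\la w,\Hf w\ra\le C\|w\|^2$, with $C$ independent of $R$. At least half of $\|w\|^2$ thus comes from the subspace $N^\delta\le2C/\delta$, so $\|w\|^2\le2\e^{4\beta C/\delta}\|\psi\|^2$. Let $R\to\infty$.
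\end{proof}

Denote by $\psi^{(p)}$ the $p$-boson component of $\psi$. We define $\psi_0=\psi$, and functions $\psi_n$ on $\R_+^n$ with values in $\fg^{\otimes n}\otimes\cH$ by
\[
\psi_n(\omega_1,\dots,\omega_n)^{(p)}=\sqrt{(p+n)!/p!}\;\psi^{(p+n)}(\omega_1,\dots,\omega_n,\,\cdot\,).
\]
In the Nelson model this is $a(k_1)\cdots a(k_n)\psi$ in polar coordinates. With the notation $t^{\underline n}=t(t-1)\cdots(t-n+1)$ we have $\|\psi_n\|_{L^2}^2=\la\psi,N^{\underline n}\psi\ra\in[0,\infty]$. By Lemma~\ref{lem-hard}, $\psi_n$ is square integrable on $(\delta,\infty)^n$ for every $\delta>0$.

\begin{lemma}\label{lem-pull}
Let $\Omega=\omega_1+\dots+\omega_n$. Almost everywhere, $\psi_n$ is in the domain of $H$ and
\begin{equation}\label{pulln}
(L+\Omega)\psi_n=-\sum_{j=1}^nf_j ,
\end{equation}
where $f_j$ is $v\psi_{n-1}$, with the variable of $v$ placed in the $j$'th position.
\end{lemma}

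\begin{proof}
We argue by induction, so that $f_j$ is defined. Write out $L\psi=0$ in the sector with $p+n$ bosons and freeze the first $n$ boson variables. The result is the $p$-boson component of \eqref{pulln}. Hence \eqref{pulln} holds almost everywhere when paired with a vector in $\cD(H)$ that has finitely many bosons. These vectors contain a countable core for the self-adjoint operator $H$.
\end{proof}

\section{Proof of the Regularity Theorem}\label{sec-reg}

We normalize $\psi$ and extend all functions by zero to negative frequencies. Fourier transforms are defined by $\hat u(s)=(2\pi)^{-n/2}\int\e^{\i\omega\cdot s}u(\omega)\,\d\omega$.

The measures $\|\widehat{\psi^{(p)}}(s)\|^2\d s$ on $\R^p$, $p\ge0$, together form a probability measure on finite configurations of points on the line. Let $\EE$ denote its expectation. For Borel functions $g\ge0$,
\begin{equation}\label{corr}
\int_{\R^n}g(s)\|\hat\psi_n(s)\|^2\d s=\EE\sum_{j_1,\dots,j_n\text{ distinct}}g(s_{j_1},\dots,s_{j_n}),
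\end{equation}
where $\hat\psi_n$ is defined sector by sector. We write $N_\pm$ for the number of points in $\R_\pm$, and $N_\pm(r)$ for the number of points with $\pm s_j>r$. Thus $N=N_++N_-$.

\subsection{A Transport Estimate}

\begin{lemma}\label{lem-transport}
Let $u,f_1,\dots,f_n\in L^2(\R^n;\fg^{\otimes n}\otimes\cH)$ satisfy $(L+\Omega)u=-\sum_jf_j$, and put $\one=(1,\dots,1)$. For measurable $\Delta\subseteq\R^n$, $t\in\R$ and $l\ge0$,
\begin{align}
\|\hat u\|_{L^2(\Delta)}&\le\|\hat u\|_{L^2(\Delta+t\one)}+\sum_j\Big|\int_0^t\|\hat f_j\|_{L^2(\Delta+t'\one)}\,\d t'\Big|,\label{tr1}\\
\big\||s_1|^l\hat u\big\|_{L^2(\R_\pm^n)}&\le2\sum_j\big\||s_1|^ls_j\hat f_j\big\|.\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
Duhamel's formula for the unitary group $\e^{\i t(L+\Omega)}$ reads
\[
\hat u(s)=\e^{\i tL}\hat u(s+t\one)+\i\sum_j\int_0^t\e^{\i t'L}\hat f_j(s+t'\one)\,\d t' .
\]
This gives \eqref{tr1}. As $t\to+\infty$, the first term on the right tends to zero in $L^2(\R_+^n)$. Since $s_1^l$ increases in the direction $\one$, we find that almost everywhere on $\R_+^n$
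\[
s_1^l\|\hat u(s)\|\le\sum_j\int_0^\infty(s_1+t)^l\|\hat f_j(s+t\one)\|\,\d t .
\]
Parametrize each half-line in $\R_+^n$ with direction $\one$ by $y=\min_is_i$, and note that $y\le s_j$. Hardy's inequality $\int_0^\infty(\int_y^\infty g)^2\d y\le4\int_0^\infty y^2g^2\d y$ on each half-line yields \eqref{tr2} for $\R_+^n$. For $\R_-^n$ let $t\to-\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-general}}

\step{I} We show by induction on $n$ that
\begin{equation}\label{stepI}
|\psi_n|_\tau\le C\qquad\text{for all }\tau .
\end{equation}
For $n=0$ this is \eqref{P1}. Assume it for $n-1$. Take $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_\epsilon=\chi(\cdot/\epsilon)$. The function $u=\chi_\epsilon^{\otimes n}\psi_n$ is square integrable by Lemma~\ref{lem-hard}. It solves \eqref{pulln} with $\chi_\epsilon^{\otimes n}f_j$ in place of $f_j$.

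Since $|\chi_\epsilon'|\le C/\omega$, Hardy's inequality and \eqref{P2} give
\[
\|\partial_{\omega_j}(\chi_\epsilon^{\otimes n}f_j)\|\le C\|\partial_{\omega_j}f_j\|\le C|\psi_{n-1}|_1 .
\]
By \eqref{tr2} with $l=0$, the norms $\|\hat u\|_{L^2(\R_\pm^n)}$ are bounded uniformly in $\epsilon$. Each boson sector of $u$ converges in $L^2$ as $\epsilon\to0$. Fatou's lemma and \eqref{corr} therefore give $\EE N_\pm^{\underline n}\le C$. As
\[
N^n\le2^n(N_+^n+N_-^n)\le C_n(1+N_+^{\underline n}+N_-^{\underline n}),
\]
we obtain $\|\psi_n\|\le C$. Now \eqref{stepI} follows from \eqref{pulln}, \eqref{P1} and \eqref{P2}. This proves the theorem for $\ell=0$.

\step{II} Let $\ell\ge1$ and
\[
S_\pm=\sum_{\pm s_j>0}|s_j|^{2\ell}=\int_0^\infty2\ell r^{2\ell-1}N_\pm(r)\,\d r .
\]
We show by induction on $n\ge1$ that
\begin{equation}\label{stepII}
\EE\big[(S_++S_-)N^{n-1}\big]\le C\qquad\text{and}\qquad|\la s_1\ra^\ell\hat\psi_n|_\tau\le C\quad\text{for all }\tau .
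\end{equation}
By \eqref{P2}, \eqref{stepI} and, if $n\ge2$, the induction hypothesis,
\begin{equation}\label{sources}
|\la s_1\ra^{\ell+1}\hat f_1|'_\tau\le C\qquad\text{and}\qquad|\la s_1\ra^\ell\la s_j\ra^2\hat f_j|'_\tau\le C\quad\text{for }j\ge2 .
\end{equation}
Hence \eqref{tr2} and \eqref{corr} give $\EE[S_\pm(N_\pm-1)^{\underline{n-1}}]\le C$. Together with the case $n=1$, this yields
\begin{equation}\label{unmixed}
\EE[S_\pm N_\pm^{n-1}]\le C .
\end{equation}

For $n\ge2$ we must also bound $\EE[S_\pm N_\mp^{\underline{n-1}}]$. By symmetry it suffices to treat the upper signs. Put $\Delta_r=\{s_1>2r,\ s_2,\dots,s_n<0\}$. By \eqref{corr},
\[
\EE[S_+N_-^{\underline{n-1}}]=4^\ell\int_0^\infty2\ell r^{2\ell-1}\|\hat\psi_n\|^2_{L^2(\Delta_r)}\d r .
\]
We apply \eqref{tr1} with $t=-r$. The square of the first term on its right-hand side is
\[
\EE[N_+(r)N_-(r)^{\underline{n-1}}]\le\EE[N_+(r)^n+N_-(r)^n]\le\EE[N_+(r)N_+^{n-1}+N_-(r)N_-^{n-1}],
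\]
and its contribution is bounded by \eqref{unmixed}. For $0\le t'\le r$, on the set $\Delta_r-t'\one$ we have $s_1>r$, and $s_j<-t'$ for $j\ge2$. So the remaining terms in \eqref{tr1} are at most
\[
r\|1_{\{s_1>r\}}\hat f_1\|+\sum_{j\ge2}\|1_{\{s_1>r\}}\la s_j\ra^2\hat f_j\|\int_0^\infty\la t'\ra^{-2}\d t' .
\]
The square of this expression has a bounded integral against $r^{2\ell-1}\d r$, by \eqref{sources}. This proves the first bound in \eqref{stepII}.

By \eqref{corr} it follows that $\|\partial_{\omega_1}^i\psi_n\|\le C$ for $i\le\ell$. Pairing \eqref{pulln} with vectors from a countable core and differentiating, we see that almost everywhere $\partial^i_{\omega_1}\psi_n$ is in the domain of $H$ and
\[
(L+\Omega)\partial_{\omega_1}^i\psi_n=-i\,\partial_{\omega_1}^{i-1}\psi_n-\sum_j\partial_{\omega_1}^if_j ,\qquad i=1,\dots,\ell .
\]
The second bound in \eqref{stepII} follows by applying \eqref{P1} and \eqref{sources} for $i=1,\dots,\ell$ in turn.

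\step{III} By \eqref{stepII} and symmetry, $\psi^{(p)}$ belongs to $H^\ell(\R^p)$. It is supported in the closed orthant, so it lies in $H_0^\ell(\R_+^p)\subseteq\cD(A^\ell)$. On this sector $A^\ell$ is a sum of $p^\ell$ differential operators of order $\ell$ with bounded coefficients, each acting on at most $\ell$ variables. Thus $\|A^\ell\psi^{(p)}\|\le Cp^\ell\|\la s_1\ra^\ell\widehat{\psi^{(p)}}\|$. Summing over $p$ gives
\[
\|(N+1)^nA^\ell\psi\|^2\le C\,\EE\big[(N+1)^{2n+2\ell}(1+S_++S_-)\big]\le C .\qquad\square
\]

\begin{remark}\label{rem-sharp}
Let $\varkappa=1$, and let $\psi\in\cD(N^{1/2}A^\ell)$ be a normalized bound state of $H_\rho$. Hardy's inequality along the half-lines with direction $\one$ gives $\|\omega_1^{-\ell}\psi^{(p)}\|\le C_\ell\|A^\ell\psi^{(p)}\|$. Hence $|k|^{-\ell}a(k)\psi$ is square integrable. By \eqref{pull1},
\[
|k|\la\psi,a(k)\psi\ra=-2^{-\frac12}\rho(k)\la\psi,G(k)\psi\ra,
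\]
and $\la\psi,G(k)\psi\ra\to P$ as $k\to0$. So $|k|^{-\ell-1}\rho$ must be square integrable near $0$. For \eqref{typical} this means $\epsilon>\ell$.
\end{remark}

\section{Absence of Excited States}\label{sec-abs}

Throughout Subsections~\ref{sub-thm}--\ref{sub-comm} we work under the hypotheses of Theorem~\ref{thm-abs}. We write $H=H_\rho$ and $L=H-E$.

\subsection{Proof of Theorem~\ref{thm-abs}}\label{sub-thm}

We reduce the theorem to three propositions, which are proved in the subsequent subsections. Let $\cJ$ be the set of Fourier transformed particle densities
\[
J_\mu(q)=\sum_{j:\,m_j=\mu}\e^{-\i q\cdot x_j},\qquad q\in\R^3,\quad\mu\in\{m_1,\dots,m_P\}.
\]
To keep track of bosons that have already been emitted, we enlarge the class of Hamiltonians.

\begin{defn}
An \emph{extension} is an operator $\LL=L+B(x)$ on $\cH^d$ with domain $\cD(H)^d$, where $d\ge1$ and $B$ is a bounded measurable lower triangular matrix function with constant real diagonal. A \emph{pair} $(\LL,\Psi)$ consists of an extension and a vector with $\LL\Psi=0$.
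\end{defn}

By triangularity, $\LL+z$ is invertible for non-real $z$, and
\begin{equation}\label{resolvent}
\|(\LL+z)^{-1}\|\le C\big(|\Im z|^{-1}+|\Im z|^{-d}\big).
\end{equation}

\begin{prop}\label{prop-offshell}
For every pair $(\LL,\Psi)$ and every $J\in\cJ$, the function $(\LL+z)^{-1}J\Psi$ extends holomorphically from $\C\setminus\R$ to $\C\setminus(-\infty,0]$.
\end{prop}

Let $\cH_+$ be the spectral subspace of $L$ for $[0,\infty)$.

\begin{prop}\label{prop-words}
Let $L\psi=0$. For all $J_1,\dots,J_n\in\cJ$ and $y_1,\dots,y_n\ge0$,
\begin{equation}\label{word}
\e^{-y_nL}J_n\cdots\e^{-y_1L}J_1\psi\in\cH_+ .
\end{equation}
\end{prop}

Let $\cF_\rho$ be the Fock space over $L^2(\{\rho\ne0\})$. The subspace $\cH_\rho=\cK\otimes\cF_\rho$ reduces $H$. It contains all bound states. Indeed, $L$ has only countably many eigenvalues, so \eqref{pull1} implies $a(k)\psi=0$ for almost all $k$ with $\rho(k)=0$.

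\begin{prop}\label{prop-comm}
An orthogonal projection on $\cH_\rho$ that commutes with $H$ and with all of $\cJ$ is a linear combination of the operators $U_\pi$, $\pi\in\fS$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-abs}]
Let $0\ne\psi\in\cH_\chi$ satisfy $L\psi=0$. Let $\cV\subseteq\cH_\rho$ be the closed span of $\psi$ and the vectors \eqref{word}, so that $\cV\subseteq\cH_+$. The projection $X$ onto $\cV$ commutes with $H$ and $\cJ$, because $\cJ$ is closed under taking adjoints. By Proposition~\ref{prop-comm}, $X$ belongs to the group algebra of $\fS$.

Since $X\psi=\psi$, the component of $X$ in the simple block $\chi$ of that algebra is nonzero. The two-sided ideal generated by $X$ therefore contains the projection onto $\cH_\chi$. Hence the spaces $U_\pi\cV$, $\pi\in\fS$, span $\cH_\chi\cap\cH_\rho$. All of them lie in $\cH_+$, so $H\ge E$ on $\cH_\chi\cap\cH_\rho$. The uncoupled bosons only add a non-negative term to $H$. Thus $H\ge E$ on $\cH_\chi$, that is, $E=E_\chi$.
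\end{proof}

\subsection{Divisible Functions}

Fix an extension $\LL$, and put
\[
[u]_\tau=|u|_\tau+|Hu|_\tau,\qquad\cE=\{u\in\cD(H)^d:\ [u]_\tau<\infty\text{ for all }\tau\}.
\]
Lemma~\ref{lem-Agmon} shows that $|\nabla u|_\tau\le C[u]_\tau$ and that $\Psi\in\cE$ for every pair. Vectors in $\cD(H)^d$ with compact support in $x$ belong to $\cE$. Hence $\cE$ is dense in $\{u:|u|_\tau<\infty\}$ for the norm $|\cdot|_\tau$.

Let $D$ be an open disc centred on the real axis. We call a holomorphic function $\Phi:D\to\cH^d$ \emph{divisible}, and write $\Phi\in\Div(D)$, if $(\LL+z)^{-1}\Phi(z)$ extends holomorphically to $D$. Since $\LL$ is closed, the extension $Y$ solves $(\LL+z)Y=\Phi$ on all of $D$. The space $\Div(D)$ is stable under multiplication by scalar holomorphic functions.

\begin{lemma}\label{lem-Morera}
Let $\Phi:D\to\cH^d$ be holomorphic. If $u\in L^1_{\rm loc}(D\cap\R;\cH^d)$ solves $(\LL+\omega)u(\omega)=\Phi(\omega)$ almost everywhere, then $\Phi\in\Div(D)$, and $Y=u$ almost everywhere on $D\cap\R$.
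\end{lemma}

\begin{proof}
By triangularity we can treat one component at a time, moving the components already known to be holomorphic to the right-hand side. So we may assume that $\LL$ is self-adjoint. With $Y(z)=(\LL+z)^{-1}\Phi(z)$ and real $\epsilon\ne0$,
\[
Y(\omega+\i\epsilon)-u(\omega)=\i\epsilon(\LL+\omega+\i\epsilon)^{-1}\Big[\frac{\Phi(\omega+\i\epsilon)-\Phi(\omega)}{\i\epsilon}-u(\omega)\Big].
\]
The operator in front of the bracket is a contraction. It tends strongly to zero as $\epsilon\to0$, unless $-\omega$ is one of the countably many eigenvalues of $\LL$. By dominated convergence, $Y(\cdot+\i\epsilon)\to u$ in $L^1_{\rm loc}$ from both sides of the axis. Hence $\bar\partial Y=0$ on $D$ in the sense of distributions, and $Y$ extends holomorphically.
\end{proof}

\begin{lemma}\label{lem-closed}
Let $\Phi_\nu\in\Div(D)$ be a sequence, and let $\Phi:D\to\cH^d$ be holomorphic. Suppose that for some $\tau$ and all $\eta\in\cE$,
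\[
|\la\eta,\Phi_\nu(z)\ra|\le C[\eta]_\tau\qquad\text{and}\qquad\la\eta,\Phi_\nu(z)\ra\to\la\eta,\Phi(z)\ra ,
\]
where $C$ is independent of $\eta$ and $\nu$, and locally bounded in $z$. Then $\Phi\in\Div(D)$.
\end{lemma}

\begin{proof}
Let $D'\subset D$ be a closed disc with real diameter $[\alpha,\beta]$, and let $\eta_0\in\cE$. By \eqref{resolvent} and Lemma~\ref{lem-Agmon}, the vector $\eta(z)=(\LL^*+\bar z)^{-1}\eta_0$ lies in $\cE$ and satisfies $[\eta(z)]_\tau\le C|\Im z|^{-d}$ on $D'\setminus\R$. The functions
\[
g_\nu(z)=(z-\alpha)^d(z-\beta)^d\la\eta(z),\Phi_\nu(z)\ra
\]
extend holomorphically to $D$. On $\partial D'$ we have $|z-\alpha||z-\beta|=(\beta-\alpha)|\Im z|$. By the maximum principle the $g_\nu$ are therefore uniformly bounded on $D'$.

By Vitali's theorem, and since $D'$ is arbitrary, $\la\eta_0,(\LL+z)^{-1}\Phi(z)\ra$ extends holomorphically to $D$. Apply the maximum principle once more, now with $\Phi$ in place of $\Phi_\nu$ and using \eqref{resolvent} directly. It bounds the extension locally by $C\|\eta_0\|$, with $C$ independent of $\eta_0$. As $\cE$ is dense, $(\LL+z)^{-1}\Phi(z)$ extends as an $\cH^d$-valued function.
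\end{proof}

In particular, $\Div(D)$ is closed under locally uniform convergence.

\begin{lemma}\label{lem-param}
Let $\cO\subseteq\C^l$ be open and connected, and let $\Phi(z,\zeta)$ be holomorphic on $D\times\cO$. Suppose that $\Phi(\cdot,\zeta)\in\Div(D)$ for $\zeta$ in a non-empty open subset of $\cO\cap\R^l$. Then the same holds for all $\zeta\in\cO$. If $\cO=\C^l$, then $z\mapsto\Phi(z,\zeta(z))$ is divisible for every holomorphic $\zeta:D\to\C^l$.
\end{lemma}

\begin{proof}
Apply to $\Phi(\cdot,\zeta)$ a linear functional that is continuous for locally uniform convergence and vanishes on $\Div(D)$. The result is holomorphic in $\zeta$ and zero on a real open set, so it is zero on $\cO$. The first claim follows from the Hahn-Banach theorem.

If $\cO=\C^l$, the Taylor coefficients $\Phi_\alpha(z)$ at $\zeta=0$ are Cauchy integrals of divisible functions, hence divisible. The series $\sum_\alpha\zeta(z)^\alpha\Phi_\alpha(z)$ converges locally uniformly, which gives the second claim.
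\end{proof}

\subsection{A High Frequency Limit}

For $\lambda\ge1$ let $Z_\lambda=\{z\in\C:\ \lambda/2\le|z|\le2\lambda,\ \frac12\le|\Im z|\le2\}$.

\begin{lemma}\label{lem-high}
Let $\eta,u\in\cE$, $\omega,\omega'\in Z_\lambda$ and $\theta,\theta'\in S^2$. Put $w=\e^{-\i\omega\theta\cdot x_j}$ and $w'=\e^{-\i\omega'\theta'\cdot x_l}$, where $1\le j,l\le P$. Then
\[
\frac{\omega^2}{2m_j}\la\eta,w'(\LL+\omega)^{-1}wu\ra-\la\eta,w'wu\ra
\]
is bounded by $C[\eta]_2[u]_2$. It tends to zero as $\lambda\to\infty$, uniformly in $\omega,\omega',\theta,\theta'$.
\end{lemma}

\begin{proof}
Let $R=(\LL+\zeta)^{-1}$ with $\zeta\in Z_\lambda$. Then $\|R\|\le C$ by \eqref{resolvent}, and $|w|\le\e^{2\la x\ra}$. Only the kinetic energy fails to commute with $w$. Inserting a cutoff in $x$ and removing it, we find that $wu\in\cD(H)^d$ and
\[
(\LL+\zeta)wu=\frac{\omega^2}{2m_j}wu+w\,\Xi u,\qquad\Xi=\LL+\zeta+\i\frac{\omega}{m_j}\theta\cdot\nabla_j .
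\]
Thus
\begin{equation}\label{high1}
\frac{\omega^2}{2m_j}Rwu=wu-Rw\,\Xi u,\qquad\|w\,\Xi u\|\le C\lambda[u]_2 ,
\end{equation}
and so $\lambda\|Rwu\|\le C[u]_2$. By density of $\cE$, it follows that $\|Rwf\|\to0$, uniformly in $\zeta,\omega,\theta$, whenever $|f|_2<\infty$. Use this in \eqref{high1} with $f$ equal to $u$, $\LL u$ and the components of $\nabla_ju$. It gives $\lambda\|Rwu\|\to0$, again uniformly.

The same arguments apply to $\LL^*$, and $\overline{w'}$ is a plane wave of the same type as $w$. Hence $\lambda\|R^*\overline{w'}\eta\|$ is at most $C[\eta]_2$ and tends to zero uniformly. Now take $\zeta=\omega$. By \eqref{high1} the expression in the lemma equals $-\la R^*\overline{w'}\eta,w\,\Xi u\ra$, and both claims follow.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-offshell}}

For $c\in\R^P$ and $k\in\C^3$ put $G_c(k)=\sum_jc_j\e^{-\i k\cdot x_j}$. For every pair, $G_c(k)\Psi$ is entire in $k$. We say that an open set $F\subseteq(0,\infty)$ is \emph{admissible for $c$} if, for every pair $(\LL,\Psi)$ and every $\theta\in S^2$, the function
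\[
(\LL+z)^{-1}G_c(z\theta)\Psi
\]
extends holomorphically to $(\C\setminus\R)\cup F$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem-fusion}
Let $F_i$ be admissible for $c^i$, $i=1,2$, and put $c_j=m_jc^1_jc^2_j$. Then $F_1+F_2$ is admissible for $c$. Moreover, for every pair and every $q\in\R^3$, the function $(\LL+z)^{-1}G_c(q)\Psi$ extends holomorphically across $F_1+F_2$.
\end{lemma}

\begin{proof}
Fix a pair and points $\alpha_i\in F_i$. Choose $0<r<\frac12$ with $(\alpha_i-2r,\alpha_i+2r)\subseteq F_i$. Let $D$ be the disc of radius $r$ about $\alpha_1+\alpha_2$, and let
\[
\cO=\{|\Re\omega-\alpha_1|<r\}\cup\{\Im\omega>r\}.
\]

\step{I} Let $\theta_1,\theta_2\in S^2$, write $G_i=G_{c^i}$, and let $Y_i(z)$ be the extension of $(\LL+z)^{-1}G_i(z\theta_i)\Psi$. By Lemma~\ref{lem-Agmon} all the norms $|Y_i(z)|_\tau$ are locally bounded. For $(z,\omega)\in D\times\cO$, the points $\omega$ and $z-\omega$ lie in the domains of $Y_1$ and $Y_2$, respectively. Hence the two-boson amplitude
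\[
\cA(z,\omega)=G_2((z-\omega)\theta_2)\,Y_1(\omega)+G_1(\omega\theta_1)\,Y_2(z-\omega)
\]
is holomorphic on $D\times\cO$. For real $\omega\in\cO$,
\[
\widetilde\LL=\begin{pmatrix}\LL&0\\-G_1(\omega\theta_1)&\LL+\omega\end{pmatrix},\qquad\widetilde\Psi=\begin{pmatrix}\Psi\\Y_1(\omega)\end{pmatrix}
\]
is again a pair. For non-real $z\in D$, the second component of
\[
(\widetilde\LL+z-\omega)^{-1}G_2((z-\omega)\theta_2)\widetilde\Psi
\]
equals $(\LL+z)^{-1}\cA(z,\omega)$. Admissibility of $F_2$, applied to the new pair, shows that $\cA(\cdot,\omega)\in\Div(D)$. By Lemma~\ref{lem-param} this remains true for all $\omega\in\cO$.

\step{II} Let $\theta\in S^2$, and let $\xi\in\R^3$ be orthogonal to $\theta$. For large $\lambda$ we choose
\[
\omega=\lambda+\i,\qquad\theta_1=\theta,\qquad\theta_2=\frac{\theta-\xi/\lambda}{|\theta-\xi/\lambda|}.
\]
Then $\omega$ and $z-\omega$ belong to $Z_\lambda$ for $z\in D$. As $\lambda\to\infty$ we have $\lambda(\theta_1-\theta_2)\to\xi$, so
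\[
\omega\theta_1+(z-\omega)\theta_2\to\xi+z\theta .
\]
Each of the two terms of $\cA(z,\omega)$ is a sum over $j$ and $l$ of vectors of the form $w'(\LL+\omega)^{-1}w\Psi$ treated in Lemma~\ref{lem-high}. In the second term $z-\omega$ plays the role of $\omega$. The squares of both frequencies are asymptotic to $\lambda^2$.

If $j=l$, then $\la\eta,w'w\Psi\ra\to\la\eta,\e^{-\i(\xi+z\theta)\cdot x_j}\Psi\ra$ by dominated convergence. If $j\ne l$, then $w'w$ is the product of $\e^{\pm\i\lambda\theta\cdot(x_j-x_l)}$ and a factor that converges pointwise and is bounded by $\e^{4\la x\ra}$. In that case $\la\eta,w'w\Psi\ra\to0$ by the Riemann-Lebesgue lemma. Altogether, for $\eta\in\cE$ and $z\in D$,
\[
\lambda^2\la\eta,\cA(z,\omega)\ra\to4\la\eta,G_c(\xi+z\theta)\Psi\ra,\qquad|\lambda^2\la\eta,\cA(z,\omega)\ra|\le C[\eta]_2 .
\]
By Step I and Lemma~\ref{lem-closed}, the function $z\mapsto G_c(\xi+z\theta)\Psi$ is divisible on $D$.

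\step{III} Let $\theta,\theta^\perp\in\R^3$ be orthonormal, and put
\[
q(z,\varphi,\zeta)=z(\theta\cos\varphi+\theta^\perp\sin\varphi)+\zeta(\theta^\perp\cos\varphi-\theta\sin\varphi).
\]
By Step II, $G_c(q(\cdot,\varphi,\zeta))\Psi\in\Div(D)$ for real $\varphi$ and $\zeta$. For real $\kappa>\alpha_1+\alpha_2+r$, the functions $\varphi(z)=\arccos(z/\kappa)$ and $\zeta(z)=-\kappa\sin\varphi(z)$ are holomorphic on $D$, and $q(z,\varphi(z),\zeta(z))=\kappa\theta$. By Lemma~\ref{lem-param}, the constant function $G_c(\kappa\theta)\Psi$ is divisible.

Another application of that lemma extends this to all $\kappa\in\C$, and also permits the substitution $\kappa=z$. Since $\theta$ and the $\alpha_i$ are arbitrary, both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-offshell}]
Let $F$ be the union of the open intervals in $(0,\infty)$ on which $|\rho|$, as a function of $|k|$, has a positive lower bound. By {\bf($\rho$1)}, $F$ has elements arbitrarily close to $0$.

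We first show that $F$ is admissible for $c=(1,\dots,1)$. For any pair we have $\int|k|\|a(k)\Psi\|^2\d k=\|\Hf^{1/2}\Psi\|^2<\infty$. As $B$ commutes with $a(k)$, the proof of Lemma~\ref{lem-pull} gives
\[
(\LL+|k|)a(k)\Psi=-2^{-\frac12}\rho(k)G(k)\Psi .
\]
For almost every $\theta$, the function $u(\omega)=-\sqrt2\,a(\omega\theta)\Psi/\rho(\omega\theta)$ is thus in $L^2_{\rm loc}(F)$ and solves $(\LL+\omega)u=G(\omega\theta)\Psi$. By Lemma~\ref{lem-Morera}, $G(z\theta)\Psi$ is divisible on each disc whose real diameter lies in $F$. By Lemma~\ref{lem-closed} this holds for all $\theta$.

Let $F_n=F+\dots+F$, with $n$ summands. By Lemma~\ref{lem-fusion} and induction, $F_n$ is admissible for $c=(m_j^{n-1})_j$, and for $n\ge2$ and $q\in\R^3$ the function
\begin{equation}\label{moments}
(\LL+z)^{-1}\sum_\mu\mu^{n-1}J_\mu(q)\Psi
\end{equation}
extends holomorphically across $F_n$.

Now fix $\sigma>0$. Choose an interval $(\alpha,\beta)\subseteq F\cap(0,\sigma)$ and $t\in F$ with $t<\beta-\alpha$. Then $\sigma-jt\in(\alpha,\beta)$ for some $j\ge1$, so $\sigma\in F_{j+1}$. Since $F_{j+1}$ is open and $F$ has arbitrarily small elements, $\sigma\in F_n$ for all $n>j$. So \eqref{moments} is holomorphic near $\sigma$ for each large $n$. Inverting a Vandermonde matrix in the distinct masses $\mu$, we conclude that each $(\LL+z)^{-1}J_\mu(q)\Psi$ is holomorphic near $\sigma$.
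\end{proof}

\subsection{Proof of Proposition~\ref{prop-words}}

We use induction on $n$, the case $n=0$ being trivial. Suppose that \eqref{word} holds with fewer than $n$ factors from $\cJ$, and fix $J_1,\dots,J_n$. On $\cH_+$ the semigroup $\e^{-yL}$ is contractive, and $(L+\sigma)^{-1}=\int_0^\infty\e^{-y(L+\sigma)}\d y$ for $\Re\sigma>0$.

Let $\sigma_1,\dots,\sigma_{n-1}>0$ and $\Re\sigma_n>0$, and write $\sigma_I=\sum_{j\in I}\sigma_j$. By the induction hypothesis we can define vectors $u_I\in\cH_+$, for all proper subsets $I$ of $\{1,\dots,n\}$, by
\[
u_\emptyset=\psi,\qquad u_I=(L+\sigma_I)^{-1}\sum_{j\in I}J_ju_{I\setminus\{j\}} .
\]
Put $\Omega'=\sigma_1+\dots+\sigma_{n-1}$, $\Omega=\Omega'+\sigma_n$ and $\cA(\Omega)=\sum_{j=1}^nJ_ju_{\{1,\dots,n\}\setminus\{j\}}$.

Order the subsets $I$ of $\{1,\dots,n-1\}$ by increasing size. Then
\[
(\LL w)_I=(L+\sigma_I)w_I-\sum_{j\in I}J_jw_{I\setminus\{j\}}
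\]
defines an extension, and it forms a pair with $\Psi=(u_I)_{I\subseteq\{1,\dots,n-1\}}$. For non-real $\sigma_n$, the components of $(\LL+\sigma_n)^{-1}J_n\Psi$ are the vectors $u_{I\cup\{n\}}$, except for the last, which is $(L+\Omega)^{-1}\cA(\Omega)$. By Proposition~\ref{prop-offshell},
\begin{equation}\label{holo}
(L+\Omega)^{-1}\cA(\Omega)\text{ extends holomorphically to }\Re\Omega>\Omega' .
\end{equation}

Next we write $\cA$ as a Laplace transform. For $t\in\R^{n-1}$ put $t_n=0$, and choose a permutation $\pi$ with $t_{\pi(1)}\ge\dots\ge t_{\pi(n)}$. Let $t_*=t_{\pi(n)}\le0$, $y_i=t_{\pi(i)}-t_{\pi(i+1)}$ and
\[
w(t)=J_{\pi(n)}\e^{-y_{n-1}L}J_{\pi(n-1)}\cdots\e^{-y_1L}J_{\pi(1)}\psi .
\]
This function is defined almost everywhere, and it is bounded by the induction hypothesis. Expand $\cA$ as a sum over permutations and insert the integral formula for each resolvent. Since $\sum_iy_i(\sigma_{\pi(1)}+\dots+\sigma_{\pi(i)})=\sum_j\sigma_j(t_j-t_*)$, we obtain the absolutely convergent integral
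\[
\cA(\Omega)=\int_{\R^{n-1}}\e^{-\sum_{j<n}\sigma_jt_j}\,\e^{\Omega t_*}\,w(t)\,\d t .
\]

Fix $\epsilon>0$, and let $\Pi$ be the spectral projection of $L$ for $(-\infty,-\epsilon]$. The operator $-L$ is bounded on the range of $\Pi$, with spectrum in $[\epsilon,\infty)$. Suppose that $\Omega'<\epsilon$. We integrate $\Pi(L+\Omega)^{-1}\cA(\Omega)$ along a contour in $\{\Re\Omega>\Omega'\}$ that surrounds this spectrum. By \eqref{holo} the integral vanishes, and Cauchy's formula gives
\[
\int_{\R^{n-1}}\e^{-\sum_{j<n}\sigma_jt_j}\,\e^{-t_*L}\,\Pi w(t)\,\d t=0 .
\]
As $\|\e^{-t_*L}\Pi\|\le\e^{\epsilon t_*}$, this two-sided Laplace transform converges absolutely on the open set $\{\sigma_j>0,\ \Omega'<\epsilon\}$. It vanishes on that set, so $\Pi w(t)=0$ almost everywhere. (For $n=1$ there is no integral, and the identity reads $\Pi J_1\psi=0$.)

On the sector $t_1>\dots>t_{n-1}>0$, the function $w$ is the vector \eqref{word} with $y_n=0$, which is continuous in the $y_i\ge0$. Since $\epsilon$ is arbitrary and $\e^{-y_nL}$ preserves $\cH_+$, the induction is complete.\hfill$\square$

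\subsection{Proof of Proposition~\ref{prop-comm}}\label{sub-comm}

Let $h_x=\Hf+\sum_j\phi(\rho\,\e^{-\i k\cdot x_j})$, acting on $\cF_\rho$. Its form domain is $Q=\cD(\Hf^{1/2})$. We write $h_x(\cdot,\cdot)$ and $H(\cdot,\cdot)$ for the forms of $h_x$ and $H$.

\begin{lemma}\label{lem-irr}
A bounded operator $Z$ on $\cF_\rho$ that commutes with $h_x$ for almost every $x$ is a scalar.
\end{lemma}

\begin{proof}
Both $Z$ and $Z^*$ preserve $Q$. For $f,f'\in Q$ we have $h_x(f',Zf)=h_x(Z^*f',f)$ for almost all $x$, and by continuity for all $x$. The Riemann-Lebesgue lemma shows that $\phi(\rho\,\e^{-\i k\cdot y})\to0$ as a form on $Q$ when $|y|\to\infty$. Sending all the $x_j$ to infinity, we find that $Z$ commutes with $\Hf$. So $Z$ multiplies the vacuum by a scalar.

Sending all but one of the $x_j$ to infinity, we find that $Z$ commutes on $Q$ with every $\phi(\rho\,\e^{-\i k\cdot y})$. After integration in $y$, it commutes with $\phi(g\rho)$ for all $g\in C_0^\infty(\R^3)$ with $g(-k)=\overline{g(k)}$. The functions $g\rho$ have dense complex span in $L^2(\{\rho\ne0\})$. Polynomials in these fields, applied to the vacuum, therefore give a dense subspace of $\cF_\rho$. It is contained in $Q$, and $Z$ acts on it as a scalar.
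\end{proof}

Let $X$ be a projection as in the proposition. Let $\fS_0\supseteq\fS$ be the group of all permutations that preserve the masses. It acts freely on an open set $\mathcal R\subseteq\R^{3P}$ whose complement is a finite union of subspaces of codimension at least three. In particular $\mathcal R$ is connected and has full measure. Below, $\mathcal B\subseteq\mathcal R$ denotes any ball whose images under $\fS_0$ are pairwise disjoint.

\step{I} The function $q\mapsto J_\mu(q)$ is the Fourier transform of $\sum_{m_j=\mu}\delta_{x_j}$. Hence the elements of $\cJ$ with rational $q$ separate the $\fS_0$-orbits, and they generate the von Neumann algebra of bounded $\fS_0$-invariant functions of $x$. So $X$ is decomposable over a fundamental domain. This means that
\[
X=\sum_{\pi\in\fS_0}X_\pi(x)U_\pi ,
\]
where the $X_\pi$ are bounded measurable functions whose values are operators on $\cF_\rho$.

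\step{II} Let $g\in C_0^\infty(\R^{3P})$ be real and $\fS_0$-invariant. On the form domain of $H$ we have
\[
H(u',gu)-H(gu',u)=-\sum_j\frac1{2m_j}\la u',(2\nabla_jg\cdot\nabla_j+\Delta_jg)u\ra .
\]
The operator $X$ preserves this domain, and it commutes with $H$, with $g$, and with the invariant function $\sum_j\Delta_jg/m_j$. It therefore commutes with $\sum_jm_j^{-1}\nabla_jg\cdot\nabla_j$.

Apply this to $u=\varphi\otimes f$, with $\varphi\in C_0^\infty(\mathcal B)$ and $f\in Q$. We can choose $g$ to agree with any given coordinate function near $\pi(\supp\varphi)$. On $\pi\mathcal B$ we then get $\nabla(U_\pi\varphi\,X_\pi f)=(\nabla U_\pi\varphi)X_\pi f$. Taking $\varphi=1$ on a smaller ball shows that $X_\pi f$ is locally constant on $\mathcal R$. Hence each $X_\pi$ is constant.

Since $X=X^*$, we have $X_{\pi^{-1}}=X_\pi^*$. Since $Xu$ lies in the form domain of $H$ and its terms have disjoint supports, each $X_\pi$ preserves $Q$.

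\step{III} Take $u=\varphi\otimes f$ and $u'=U_\pi\varphi'\otimes f'$, with $\varphi,\varphi'\in C_0^\infty(\mathcal B)$ and $f,f'\in Q$, in the identity $H(u',Xu)=H(Xu',u)$. The kinetic terms cancel, because $U_\pi$ commutes with $T$. As $h_{\pi x}=h_x$, what remains says that for almost every $x$
\[
h_x(f',X_\pi f)+c_\pi(x)\la f',X_\pi f\ra=h_x(X_\pi^*f',f),\qquad c_\pi(x)=\sV(\pi x)-\sV(x).
\]
By separability the exceptional set can be taken independent of $f$ and $f'$. Thus $X_\pi h_x\subseteq(h_x+c_\pi(x))X_\pi$. It follows that $X_\pi^*X_\pi$ and $X_\pi X_\pi^*$ commute with $h_x$, so they are scalars by Lemma~\ref{lem-irr}.

If $X_\pi\neq0$, it is therefore a multiple of a unitary operator, and $h_x$ is unitarily equivalent to $h_x+c_\pi(x)$. Since $h_x$ is bounded below, $c_\pi=0$ almost everywhere. So $\pi\in\fS$, and $X_\pi$ is a scalar by Lemma~\ref{lem-irr}.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor-exp}}

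Suppose first that $\rho$ vanishes for $|k|\le\delta$, for some $\delta>0$. Bound states lie in $\cH_\rho$, by the argument given before Proposition~\ref{prop-comm}, and $N=N^\delta$ on that subspace. The claim is then Lemma~\ref{lem-hard}.

Otherwise {\bf($\rho$1)} holds. We may assume that $0\ne\psi\in\cH_\chi$, so that $L\ge0$ on $\cH_\chi$ by Theorem~\ref{thm-abs}. The operators $a(k)$ and $G(k)$ preserve $\cH_\chi$, and the known arguments for ground states now apply.

For 1) we follow \cite{DG2}. By Lemma~\ref{lem-Agmon}, $\|(G(k)-P)\psi\|\le C|k|$. Hence \eqref{pull1} gives
\[
\Big\|a(k)\psi+\frac{P\rho(k)}{\sqrt2\,|k|}\psi\Big\|\le C|\rho(k)| .
\]
Choose $p$ with $\psi^{(p)}\ne0$. The $p$-boson component of $a(k)\psi$ is square integrable in $k$, so $\rho/|k|\in L^2$.

For 2), put $b(k)=2^{-1/2}P|\rho(k)|$. By \eqref{pulln} and induction on $n$,
\[
\|a(k_1)\cdots a(k_n)\psi\|\le\frac{\|\psi\|}{|k_1|+\dots+|k_n|}\sum_jb(k_j)\prod_{i\ne j}\frac{b(k_i)}{|k_i|}=\|\psi\|\prod_{j=1}^n\frac{b(k_j)}{|k_j|}.
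\]
Thus $\la\psi,N^{\underline n}\psi\ra\le\|b/|k|\|^{2n}\|\psi\|^2$. The identity $\e^{\beta N}=\sum_n(\e^\beta-1)^nN^{\underline n}/n!$ completes the proof.\hfill$\square$

\end{document}
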